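\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,stmaryrd}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem*{theorem*}{\sc Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{\sc Notation}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\can}{\mathfrak{can}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{M}}

\begin{document}

\title[On the Hopf envelope of perfect bialgebras]
{On the Hopf envelope of perfect bialgebras: a short proof}
\author{Claude}
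\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni, Menini and Saracco proved that the Hopf envelope of a
finite-dimensional or right perfect bialgebra $B$ is the quotient of $B$ by the
kernel of the canonical map $B\to (B\otimes B)/(B\otimes B)\Delta(B^+)$. In this
note we give a short proof of their theorem. In finite dimension it comes down
to two dimension counts. For right perfect bialgebras the proof is the same,
with each count replaced by a short matrix computation. Their description of the
cofree Hopf algebra on a finite-dimensional bialgebra follows by transposition.
The argument for the Hopf envelope also covers left perfect and locally finite
bialgebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Building on Takeuchi's free Hopf algebra on a coalgebra \cite{Takeuchi}, Manin
\cite[\S7]{Manin} attached to every bialgebra $B$ its \emph{Hopf envelope}
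$\mathrm{H}(B)$. This Hopf algebra receives a bialgebra map from $B$ through
which every bialgebra map from $B$ to a Hopf algebra factors uniquely. In
general one has to adjoin many new elements to $B$ in order to obtain it.
Ardizzoni, Menini and Saracco discovered that, under a finiteness assumption, it
is an explicit quotient of $B$
\cite[Theorems 3.8, 3.9 and Proposition 3.10]{AMS}, and they applied this to
integrals for bialgebras in \cite{AMS2}. Our purpose is to give a simpler proof
of their result.

\begin{theorem*}[\ref{thm:H}]
Let $B$ be a right perfect bialgebra, for instance a finite-dimensional one, and
consider
\[
i_B\colon B\to B\oslash B\coloneqq (B\otimes B)/(B\otimes B)\Delta(B^+),
\qquad b\mapsto \overline{b\otimes 1}.
\]
Then $\ker(i_B)$ is a bi-ideal and
$\mathrm{H}(B)=B/\ker(i_B)\cong\im(i_B)=B\oslash B$.
\end{theorem*}

The dual object is the \emph{cofree Hopf algebra} $\mathrm{C}(B)$, which is
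universal among Hopf algebras with a bialgebra map to $B$ (see \cite{Agore} for
its existence). Transposing the theorem above yields the second main result of
the same paper \cite[Theorem 3.24]{AMS}.

\begin{theorem*}[\ref{thm:C}]
If $B$ is a finite-dimensional bialgebra, then $\mathrm{C}(B)=\im(p_B)$, where
$p_B$ is the restriction of $\id\otimes\varepsilon$ to
$B\boxslash B\coloneqq(B\otimes B)^{\mathrm{co}B}$.
\end{theorem*}

In finite dimension the argument can be told in a few lines. Write $x\oslash y$
for the class of $x\otimes y$ and let $t$ be the endomorphism
$b\otimes(x\oslash y)\mapsto b_1\otimes(b_2x\oslash y)$ of
$B\otimes(B\oslash B)$. The defining relations of $B\oslash B$ show that the
subspace $W=B\otimes(1\oslash B)$ satisfies $W\subseteq t(W)$. Counting
dimensions gives $t(W)=W$, whence $B\oslash B=1\oslash B$ and, by symmetry,
$B\oslash B=B\oslash 1$. The first equality makes the coideal $\ker(i_B)$ a
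two-sided ideal. The second one shows that $t$ induces the Galois map of the
bialgebra $B/\ker(i_B)$. That map is therefore surjective, hence bijective, and
so there is an antipode.

To our knowledge, the only previous proof is the one in \cite{AMS}. Its
finite-dimensional case rests on the theory of $n$-antipodes developed there. In
the right perfect case, a theorem of Bj\"ork is used to show that the
convolution algebras $\mathrm{Hom}_\Bbbk(C,B)$ are right perfect for
finite-dimensional $C$. The resulting local $n$-antipodes give the surjectivity
of $i_B$ through a computation with iterated coproducts
\cite[Lemma 2.35 and Proposition 2.37]{AMS}. This provides a one-sided
convolution inverse of the projection $B\to B/\ker(i_B)B$, which must still be
made two-sided and pushed down to the quotient. For these two steps,
\cite[Lemma 2.38]{AMS} appeals to results of Skryabin \cite{Skryabin} and of
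Eryashkin and Skryabin \cite{ES} on weakly finite algebras.

The present proof needs none of these tools. The main saving is that the
surjectivity of $t$, unlike a convolution inverse, passes to a quotient at no
cost. From the literature we only take the fundamental theorem of coalgebras and
the chain condition in matrix rings over a right perfect ring. In finite
dimension neither is needed.

Several ingredients do come from \cite{AMS}, and we prove them again here. They
are the two formal properties of $\ker(i_B)$ in Lemma \ref{lem:ker}, and the use
of $B^\cop$ and of the two commuting actions on $B\oslash B$ to see that
$\ker(i_B)$ is an ideal \cite[Proposition 3.5]{AMS}. The idea of exploiting
perfectness on one finite-dimensional sub-coalgebra at a time, through a
relation of the form $a^m=sa^{m+1}$, is theirs as well. Lemma \ref{lem:ring} is
a variant of a result of Armendariz, Fisher and Snider \cite{AFS}. Using
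finiteness to obtain an antipode on a quotient bialgebra is also a familiar
idea, see \cite{Nichols,Skryabin}. What we add is the inclusion
$W\subseteq t(W)$ and the deduction of the theorem from it.

The tools are collected in \S\ref{sec:prelim} and the two theorems are proved in
\S\ref{sec:main}. Three short examples are given in \S\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We work over a field $\Bbbk$. For a bialgebra $B$ we write
$\Delta(b)=b_1\otimes b_2$ and $B^+=\ker(\varepsilon)$, and $B^\cop$ is $B$ with
the opposite comultiplication. Ring-theoretic adjectives refer to the underlying
algebra. By the fundamental theorem of coalgebras \cite[Theorem 2.2.3]{Radford},
every finite subset of a coalgebra lies in a finite-dimensional sub-coalgebra.

\begin{notation}
As in \cite{AMS}, $B\oslash B$ is the quotient of $B\otimes B$ by the left ideal
$(B\otimes B)\Delta(B^+)$, and $x\oslash y$ is the class of $x\otimes y$. As a
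vector space, it is the quotient of $B\otimes B$ by the relations
\begin{equation}\label{eq:rel}
xb_1\oslash yb_2=\varepsilon(b)\,x\oslash y\qquad(x,y,b\in B).
\end{equation}
It is a left $B\otimes B$-module via $(a\otimes b)(x\oslash y)=ax\oslash by$. We
denote by $B\oslash1$ and $1\oslash B$ the images of $B\otimes 1$ and
$1\otimes B$ in it. Dually, $B\boxslash B$ is the space of those
$x^i\otimes y_i\in B\otimes B$ (summation understood) for which
\begin{equation}\label{eq:coinv}
{x^i}_1\otimes{y_i}_1\otimes{x^i}_2{y_i}_2=x^i\otimes y_i\otimes1 .
\end{equation}
\end{notation}

Antipodes will be obtained from the following classical criterion.

\begin{lemma}\label{lem:can}
A bialgebra $Q$ is a Hopf algebra if its Galois map
$\can\colon Q\otimes Q\to Q\otimes Q$, $u\otimes v\mapsto u_1\otimes u_2v$, is
bijective.
\end{lemma}

\begin{proof}
Send $f\in\End_\Bbbk(Q)$ to the map $u\otimes v\mapsto u_1\otimes f(u_2)v$. This
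is an isomorphism from the convolution algebra onto the algebra of left
$Q$-colinear, right $Q$-linear endomorphisms of $Q\otimes Q$, with inverse
$F\mapsto(\varepsilon\otimes\id)F(-\otimes1)$. It takes $\id$ to $\can$. The
inverse of $\can$ is again colinear and linear, so it corresponds to a
convolution inverse of $\id$.
\end{proof}

\subsection{The maps \texorpdfstring{$i_B$}{iB} and \texorpdfstring{$p_B$}{pB}}

The two canonical maps are
\[
i_B\colon B\to B\oslash B,\quad b\mapsto b\oslash1,
\qquad\text{and}\qquad
p_B\colon B\boxslash B\to B,\quad x^i\otimes y_i\mapsto x^i\varepsilon(y_i).
\]
We need two facts about $i_B$, valid for any bialgebra
(cf.\ \cite[Proposition 2.2 and Remark 2.7]{AMS}).

\begin{lemma}\label{lem:ker}
Let $B$ be a bialgebra and $K\coloneqq\ker(i_B)$.
\begin{enumerate}[label=\alph*),leftmargin=*]
\item\label{ker:a} If $f\colon B\to H$ is a bialgebra map into a Hopf algebra,
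then $\hat f(x\oslash y)\coloneqq f(x)Sf(y)$ defines a linear map
$B\oslash B\to H$ with $\hat f\circ i_B=f$. In particular, $f(K)=0$.
\item\label{ker:b} $K$ is a coideal.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{ker:a} The formula respects \eqref{eq:rel}, because
\[
f(xb_1)Sf(yb_2)=f(x)f(b_1)Sf(b_2)Sf(y)=\varepsilon(b)f(x)Sf(y).
\]

\ref{ker:b} The formula
$x\oslash y\mapsto(x_1\oslash y_2)\otimes(x_2\oslash y_1)$ also respects
\eqref{eq:rel}, because
\begin{align*}
(x_1b_1\oslash y_2b_4)\otimes(x_2b_2\oslash y_1b_3)
&=(x_1b_1\oslash y_2b_2)\otimes(x_2\oslash y_1)\\
&=\varepsilon(b)(x_1\oslash y_2)\otimes(x_2\oslash y_1).
\end{align*}
For $k\in K$, applying it to $k\oslash1=0$ gives $(i_B\otimes i_B)\Delta(k)=0$,
that is, $\Delta(k)\in K\otimes B+B\otimes K$. Finally, $\varepsilon(K)=0$ is
the case $f=\varepsilon$ of \ref{ker:a}.
\end{proof}

\subsection{Right perfect rings}

A ring is \emph{right perfect} if and only if it satisfies the descending chain
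condition on principal left ideals, and matrix rings over a right perfect ring
are right perfect (see Theorem 28.4 of \cite{AF} and its corollaries). If $R$ is
right perfect and $P\in\Mat_n(R)$, then the chain of left ideals $\Mat_n(R)P^m$
therefore stabilises. Thus $R$ satisfies the following condition:
\begin{equation}\label{eq:pi}\tag{$\pi$}
\text{for all $n\geq1$ and $P\in\Mat_n(R)$ there are $m\geq0$ and
$T\in\Mat_n(R)$ with } P^m=TP^{m+1}.
\end{equation}
This is all that we shall use. By lifting matrices, one sees that \eqref{eq:pi}
passes to quotient rings. When $R$ is a finite-dimensional algebra, both parts
of the next lemma are just dimension counts.

\begin{lemma}\label{lem:ring}
Let $R$ be a ring satisfying \eqref{eq:pi}.
\begin{enumerate}[label=\alph*),leftmargin=*]
\item\label{ring:a} Let $t$ be an endomorphism of a left $R$-module and $W$ a
finitely generated submodule. If $W\subseteq t(W)$, then $W=t(W)$.
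\item\label{ring:b} A surjective endomorphism of a free right $R$-module of
finite rank is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{ring:a} Let $w$ be a finite column of generators of $W$. Let $t$ act on
columns entrywise, so that it commutes with left multiplication by matrices over
$R$. Since $W\subseteq t(W)$, we have $w=P\,t(w)$ for a square matrix $P$, and
hence $w=P^jt^j(w)$ for all $j\geq0$. With $m$ and $T$ as in \eqref{eq:pi},
\[
t(w)=P^m\,t^{m+1}(w)=TP^{m+1}\,t^{m+1}(w)=Tw .
\]
Thus $t(W)\subseteq W$.

\ref{ring:b} The endomorphism is left multiplication by a square matrix $P$, and
surjectivity gives a matrix $V$ with $PV=1$. Multiplying $P^m=TP^{m+1}$ on the
right by $V^m$ yields $1=TP$.
\end{proof}

\subsection{Surjectivity of \texorpdfstring{$i_B$}{iB}}

For a bialgebra $B$, consider the linear map
\[
t\colon B\otimes(B\oslash B)\to B\otimes(B\oslash B),\qquad
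b\otimes z\mapsto b_1\otimes(b_2\otimes1)z .
\]
The following proposition is the central step of the proof.

\begin{proposition}\label{prop:key}
Let $B$ be a bialgebra satisfying \eqref{eq:pi}. Then
\[
1\oslash B=B\oslash B=B\oslash1,
\]
and $t$ maps $C\otimes(B\oslash B)$ onto itself for every finite-dimensional
sub-coalgebra $C$ of $B$.
\end{proposition}

\begin{proof}
Make $B\otimes(B\oslash B)$ a left $B$-module through the last factor:
\[
a\cdot\big(b\otimes(x\oslash y)\big)\coloneqq b\otimes(x\oslash ay).
\]
Then $t$ is $B$-linear. The submodule $W\coloneqq C\otimes(1\oslash B)$ is
generated by the finite-dimensional space $C\otimes(1\oslash1)$. For $c\in C$,
relation \eqref{eq:rel} gives
\[
t\big(c_1\otimes(1\oslash c_2)\big)=c_1\otimes(c_2\oslash c_3)
=c\otimes(1\oslash1).
\]
So $W\subseteq t(W)$, and $t(W)=W$ by Lemma \ref{lem:ring}\,\ref{ring:a}. In
particular, for $c\in C$ and $y\in B$,
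\[
c\oslash y=(\varepsilon\otimes\id)\,t\big(c\otimes(1\oslash y)\big)
\in(\varepsilon\otimes\id)(W)\subseteq1\oslash B .
\]
Every element of $B$ lies in some such $C$, so $B\oslash B=1\oslash B$. It
follows that $W=C\otimes(B\oslash B)$, which proves the claim about $t$.

Finally, $B^\cop$ has the same underlying algebra as $B$, so that
$B^\cop\oslash B^\cop=1\oslash B^\cop$. The flip of $B\otimes B$ induces a
bijection $B^\cop\oslash B^\cop\to B\oslash B$, which turns this equality into
$B\oslash B=B\oslash1$.
\end{proof}

\section{Free and cofree constructions}\label{sec:main}

\subsection{Hopf envelopes}

We can now prove the main theorem.

\begin{theorem}\label{thm:H}
Let $B$ be a finite-dimensional or right perfect bialgebra or, more generally, a
bialgebra satisfying \eqref{eq:pi}. Then $\ker(i_B)$ is a bi-ideal and
\[
\mathrm{H}(B)=B/\ker(i_B)\cong\im(i_B)=B\oslash B .
\]
The universal map is the projection $q\colon B\to B/\ker(i_B)$, and the inverse
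of the isomorphism induced by $i_B$ is $x\oslash y\mapsto q(x)Sq(y)$.
\end{theorem}

\begin{proof}
Set $K\coloneqq\ker(i_B)$. For $k\in K$ and $y\in B$ we have
$(k\otimes1)(1\oslash y)=(1\otimes y)(k\oslash1)=0$. Since
$1\oslash B=B\oslash B$ by Proposition \ref{prop:key}, $K$ is exactly the
annihilator of $B\oslash B$ under the action of $B\otimes1$, and so it is a
two-sided ideal. By Lemma \ref{lem:ker}\,\ref{ker:b}, $Q\coloneqq B/K$ is a
quotient bialgebra of $B$.

Since $B\oslash B=B\oslash1$, there is a bijection
$\varphi\colon B\oslash B\to Q$, $x\oslash1\mapsto q(x)$. The Galois map of $Q$
satisfies
\[
\can\circ(q\otimes\varphi)=(q\otimes\varphi)\circ t,
\]
as both sides send $b\otimes(x\oslash1)$ to $q(b_1)\otimes q(b_2x)$. Let $C$ be
a finite-dimensional sub-coalgebra of $B$. Then $t$ maps $C\otimes(B\oslash B)$
onto itself, so $\can$ maps $q(C)\otimes Q$ onto itself. The latter is a free
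right $Q$-module of finite rank, $\can$ is right $Q$-linear, and $Q$ satisfies
\eqref{eq:pi}. Hence $\can$ is bijective on $q(C)\otimes Q$, by Lemma
\ref{lem:ring}\,\ref{ring:b}. Every element of $Q\otimes Q$ lies in such a
subspace, so $\can$ is bijective and $Q$ is a Hopf algebra by Lemma
\ref{lem:can}.

By Lemma \ref{lem:ker}\,\ref{ker:a}, every bialgebra map from $B$ to a Hopf
algebra vanishes on $K$, and so it factors uniquely through $q$. Thus
$Q=\mathrm{H}(B)$. The same lemma gives $\hat q\circ i_B=q$, that is,
$\hat q=\varphi$, which is the stated formula.
\end{proof}

\begin{remark}\label{rem:scope}
Condition \eqref{eq:pi} holds for \emph{locally finite} algebras, since the
entries of a matrix then generate a finite-dimensional sub-algebra. It also
holds for \emph{left perfect} rings. Indeed, Dischinger \cite{Dischinger} proved
that if all chains $aA\supseteq a^2A\supseteq\cdots$ in a ring $A$ stabilise,
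then so do all chains $Aa\supseteq Aa^2\supseteq\cdots$, and this applies to
$A=\Mat_n(R)$ for $R$ left perfect. Theorem \ref{thm:H} therefore covers both
classes. For locally finite bialgebras, the surjectivity of $i_B$ was already
shown in \cite[Proposition 2.40]{AMS}.
\end{remark}

\subsection{The dual setting}

In finite dimension, $p_B$ is the transpose of $i_{B^*}$, so the cofree Hopf
algebra requires no separate theory.

\begin{theorem}\label{thm:C}
Let $B$ be a finite-dimensional bialgebra. Then $p_B$ is injective and
$\mathrm{C}(B)=\im(p_B)\cong B\boxslash B$, the universal map being the
inclusion.
\end{theorem}

\begin{proof}
Let $A\coloneqq B^*$ be the dual bialgebra and identify $(A\otimes A)^*$ with
$B\otimes B$. An element $x^i\otimes y_i$ vanishes on the relations
\eqref{eq:rel} of $A\oslash A$ if and only if
\[
\alpha({x^i}_1)\,\beta({y_i}_1)\,\gamma({x^i}_2{y_i}_2)
=\alpha(x^i)\,\beta(y_i)\,\gamma(1)
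\qquad\text{for all }\alpha,\beta,\gamma\in A,
\]
which is \eqref{eq:coinv}. Thus $(A\oslash A)^*=B\boxslash B$, and the transpose
of $i_A\colon\alpha\mapsto\alpha\oslash\varepsilon$ is $p_B$. By Theorem
\ref{thm:H}, $i_A$ is surjective and $A/\ker(i_A)$ is a quotient bialgebra with
an antipode. Hence $p_B$ is injective and $\im(p_B)=(A/\ker(i_A))^*$ is a
sub-bialgebra of $B$ with an antipode.

Let $g\colon H\to B$ be a bialgebra map from a Hopf algebra of any dimension.
For $h\in H$, the element $g(h_1)\otimes gS(h_2)$ satisfies \eqref{eq:coinv},
because
\[
g(h_1)\otimes gS(h_4)\otimes g\big(h_2S(h_3)\big)
=g(h_1)\otimes gS(h_2)\otimes1 .
\]
Its image under $p_B$ is $g(h)$. So $g$ factors, necessarily uniquely, through
the inclusion of $\im(p_B)$ in $B$.
\end{proof}

\section{Some examples}\label{sec:examples}

The first two examples show the dimension count of Proposition \ref{prop:key} at
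work, and how it fails without \eqref{eq:pi}. The third one concerns a bialgebra
which is not perfect.

\begin{example}
Let $B=\Bbbk M$ for a finite monoid $M$, and let $N\coloneqq1\oslash B$. For
$g\in M$ and $C=\Bbbk g$, the inclusion $W\subseteq t(W)$ reads
$N\subseteq(g\otimes1)N$, and it expresses the relation
$1\oslash y=g\oslash yg$. As $N$ is finite-dimensional, $g\otimes 1$ maps $N$
bijectively onto itself. Hence $N=B\oslash B$, and $M$ acts on this space by
invertible operators. By the proof of Theorem \ref{thm:H}, the algebra
$\mathrm{H}(B)$ is their linear span.
\end{example}

\begin{example}
Let $B=\Bbbk[x]$ with $x$ grouplike. Then
$B\oslash B=\Bbbk[u,v]/(uv-1)=\Bbbk[u,u^{-1}]$, where $u=x\otimes1$ and
$v=1\otimes x$. Here $N=1\oslash B=\Bbbk[u^{-1}]$ is strictly contained in $uN$.
Moreover, $\ker(i_B)=0$ although $B$ has no antipode. So the hypothesis of
Theorem \ref{thm:H} cannot be replaced by the ascending chain condition.
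\end{example}

\begin{example}
Assume $\mathrm{char}(\Bbbk)\neq2$ and let
$B_0=\Bbbk\langle x,y\mid yx=-xy,\ x^3=x,\ y^2=0\rangle$ be the bialgebra of
\cite[\S4.1]{AMS}, where $x$ is grouplike and
$\Delta(y)=x\otimes y+y\otimes1$. The element $e=x^2$ is a central grouplike
idempotent different from $1$, and $B_0/\langle e-1\rangle$ is Sweedler's Hopf
algebra $H_4$. Let $B=\bigcup_rB_0^{\otimes r}$, with inclusions
$b\mapsto b\otimes1$, and let $e_j$ be the copy of $e$ in the $j$-th factor. The
ideals $Be_1\cdots e_r$ decrease strictly, so $B$ is neither left nor right
perfect. It is locally finite, however, and Theorem \ref{thm:H} applies by
Remark \ref{rem:scope}.

Since $e_j\oslash1=e_j^2\oslash e_j=e_j\oslash e_j=1\oslash1$, the ideal
$\ker(i_B)$ contains the bi-ideal $I$ generated by the elements $e_j-1$. The
quotient $B/I=\bigcup_rH_4^{\otimes r}$ is a Hopf algebra, so $\ker(i_B)=I$ by
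Lemma \ref{lem:ker}\,\ref{ker:a}. Therefore
$B\oslash B\cong\mathrm{H}(B)=\bigcup_rH_4^{\otimes r}$.
\end{example}

\end{document}
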